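\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ipg}[thm]{}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Uniform Artin-Rees for syzygies]{A short proof of the uniform Artin-Rees theorem for syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a Noetherian local ring of dimension $d$. Aberbach, Hosry and Striuli proved that one integer $h$ satisfies $I^nB\cap A\subseteq I^{n-h}A$ for every ideal $I$, every $n\ge h$, and every inclusion $A\subseteq B$ of finitely generated modules whose cokernel is a $d$th syzygy. We prove this theorem by shifting dimension three times in Tor over a regular local ring. The uniformity in the modules needs only the classical Artin-Rees Lemma and textbook homological algebra. Huneke's uniform Artin-Rees theorem, which the original proof also uses, enters only at the end, for finitely many fixed inclusions, to remove the dependence on the ideal.
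\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are commutative and Noetherian, and all modules are finitely generated. Many finiteness theorems for such rings produce an integer from a list of data, and it is natural to ask how much of the list the integer really depends on. The Artin-Rees Lemma is a basic example. From an ideal $I$ of a ring $R$ and an inclusion of $R$-modules $A\subseteq B$, it produces an integer $h$ with
\begin{equation}\label{AR}
I^nB\cap A\subseteq I^{n-h}A\qquad\text{for all } n\ge h.
\end{equation}

The dependence on the ideal was studied first. A question of Eisenbud and Hochster \cite{EHo} led O'Carroll \cite{OC}, and Duncan and O'Carroll \cite{DO}, to bounds valid for all maximal ideals of an excellent ring. Huneke \cite{Hu} then proved that over a large class of rings, which contains all local rings, a fixed inclusion $A\subseteq B$ has an $h$ that serves every ideal. Ma, McDonald, R.G.\ and Schwede \cite{MMRS} have recently extended this to quasi-excellent rings of finite dimension.

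Eisenbud and Huneke \cite{EHu} asked about the dependence on the modules. Following \cite{AHS}, call a family of modules \emph{syzygetically Artin-Rees} with respect to a family of ideals if a single $h$ satisfies
\[
I^nF_i\cap\im\partial_{i+1}\subseteq I^{n-h}\im\partial_{i+1}
\qquad\text{for all } n\ge h \text{ and } i\ge 0,
\]
whenever $I$ is one of the ideals and $(F_\bullet,\partial_\bullet)$ is a free resolution of one of the modules. Question B of \cite{EHu} asks whether this holds for one module and one ideal over a local ring. Eisenbud and Huneke proved it under hypotheses on the module over the punctured spectrum, and Striuli \cite{St} treated rings of dimension at most two. Aberbach, Hosry and Striuli settled the question by proving the following much stronger result \cite[Main Theorem and Theorem 4.8]{AHS}. Our purpose is to give a short proof of it.

\begin{mainthm}[Aberbach, Hosry, Striuli]\label{main}
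Let $(R,\m)$ be a local ring of dimension $d$. There is an integer $h$, depending only on $R$, such that \eqref{AR} holds for every ideal $I$ and every exact sequence of $R$-modules $0\to A\to B\to M\to 0$ in which $M$ is a $d$th syzygy. In particular, the $d$th syzygies form a syzygetically Artin-Rees family with respect to all ideals of $R$.
\end{mainthm}

The Koszul complexes pointed out in \cite{AHS} show that $d$ cannot be replaced by $d-1$. Let $R$ be Cohen-Macaulay with $d\ge1$, and let $A\subseteq R^d$ be the image of the last differential in the Koszul complex on the $t$th powers of a system of parameters. Then $R^d/A$ is a $(d-1)$st syzygy and $0\ne A\subseteq \m^tR^d$, so \eqref{AR} for $I=\m$ forces $h\ge t$.

The proof in \cite{AHS} is the only earlier one that we know. It builds Koszul annihilating sequences from annihilators of local cohomology, and shows that they annihilate the homology of certain complexes made from Eagon-Northcott and Koszul complexes. It then runs an induction along a special reduction of the ideal, using both the uniform Artin-Rees theorem and the uniform Brian\c{c}on-Skoda theorem of \cite{Hu}. Of these ingredients we keep only the uniform Artin-Rees theorem.

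Our approach is to write the completion of $R$ as a quotient of a regular local ring $Q$, and to compute every Tor over $Q$, although the syzygies are taken over quotients of $Q$. Containment \eqref{AR} follows from the vanishing of a map on $\Tor^Q_1(-,M)$. Free modules over a quotient of $Q$ may have nonzero higher Tor over $Q$, but they are direct sums of copies of one fixed module. So dimension shifting still works, at a fixed cost in the exponent. By passing through a complete intersection, over which a $d$th syzygy is a syzygy of every order, we shift from degree $1$ to degree $\dim Q+1$, where Tor vanishes.

The individual tools are well known. Reading the Artin-Rees Lemma as the vanishing of maps on Tor goes back to Andr\'e \cite{An} and Quillen; see \cite[Theorem 1.1]{Mo}. The link with Tor is also used in \cite{AHS}, and it is spelled out in terms of maps in \cite[Section 2]{GS}. The diagram chase in Lemma~\ref{shift} is the usual one for uniformly essentially zero inverse systems, which are used, for instance, in \cite{GR}. Lemma~\ref{cosyz} belongs to the stable module theory of Auslander and Bridger \cite{AB}. A $d$-dimensional Gorenstein ring mapping onto $\widehat R$ already appears in \cite{AHS}, where it is used for local duality. The contribution of this paper is the way these tools are combined in Theorem~\ref{bound}.

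Section 2 defines Artin-Rees numbers for Tor and shows how they change on passing to syzygies. Section 3 bounds them, for a fixed ideal, on all $d$th syzygies at once. In Section 4 we let the ideal vary and deduce the Main Theorem.

\section{Artin-Rees numbers for Tor}

We say that $Y$ is a \emph{$j$th syzygy of $X$ over a ring $S$} if there is an exact sequence of $S$-modules
\begin{equation}\label{syz}
0\to Y\to F_{j-1}\to\cdots\to F_0\to X\to 0
\end{equation}
with each $F_t$ free. No minimality is required, and for $j=0$ we mean that $Y\cong X$.

In this section and the next, $Q$ is a regular local ring of dimension $q$, and $J$ is an ideal of $Q$. For a $Q$-module $X$ and $n\ge 0$, put
\[
T_i^n(X)=\Tor_i^Q(Q/J^n,X).
\]
The surjections $Q/J^{n+h}\to Q/J^n$ induce \emph{transition maps} $T_i^{n+h}(X)\to T_i^n(X)$. These commute with the maps in the long exact sequences of Tor.

\begin{dfn}
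For $i\ge1$, the \emph{$i$th Artin-Rees number} $a_i(X)$ is the least integer $h\ge 0$ such that $T_i^{n+h}(X)\to T_i^n(X)$ is zero for all $n\ge0$. Since $Q$ has global dimension $q$, we have $a_i(X)=0$ for $i>q$. We set
\[
b(X)=\sum_{i\ge1}a_i(X)=a_1(X)+\cdots+a_q(X),
\]
and write $b_J(X)$ when the ideal needs to be named.
\end{dfn}

The first lemma shows that these numbers exist, and relates them to \eqref{AR}.

\begin{lem}\label{dictionary}
Let $X$ be a $Q$-module.
\begin{enumerate}
\item Let $(P_\bullet,\partial_\bullet)$ be a free resolution of $X$ over $Q$, and let $i\ge1$. Then $a_i(X)$ is the least $h\ge0$ such that $J^{n+h}P_{i-1}\cap\im\partial_i\subseteq J^n\im\partial_i$ for all $n\ge0$. In particular, $a_i(X)$ exists, by the classical Artin-Rees Lemma.
\item If $0\to A\to B\to X\to0$ is any exact sequence of $Q$-modules and $h\ge a_1(X)$, then $J^{n+h}B\cap A\subseteq J^nA$ for all $n\ge0$.
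\end{enumerate}
\end{lem}

\begin{proof}
For a sequence as in (2), the connecting homomorphism gives a surjection
\[
T_1^n(X)\longrightarrow \ker(A/J^nA\to B/J^nB)=(J^nB\cap A)/J^nA
\]
compatible with transition maps. On the right, the transition map from $n+h$ to $n$ is zero exactly when $J^{n+h}B\cap A\subseteq J^nA$. This proves (2). When $B$ is free over $Q$, the surjection is an isomorphism. Taking $A=\im\partial_i$ and $B=P_{i-1}$, and using the natural isomorphism $T_i^n(X)\cong T_1^n(\Coker\partial_i)$, we get (1).
\end{proof}

We now come to dimension shifting. Note that in the next lemma the syzygies are taken over $S$, while the Artin-Rees numbers are still computed over $Q$.

\begin{lem}\label{shift}
Let $S$ be a quotient ring of $Q$, and let $Y$ be a $j$th syzygy of $X$ over $S$. Then
\[
|\,a_1(Y)-a_{j+1}(X)\,|\le b(S).
\]
\end{lem}

\begin{proof}
Let $U^n\to V^n\to W^n$ be an exact sequence of inverse systems, and suppose that $U^{n+u}\to U^n$ and $W^{n+w}\to W^n$ are zero for all $n$. Then $V^{n+u+w}\to V^n$ is zero for all $n$. Indeed, the image in $V^{n+u}$ of an element of $V^{n+u+w}$ maps to zero in $W^{n+u}$. It therefore comes from $U^{n+u}$, and so it maps to zero in $V^n$.

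Break \eqref{syz} into short exact sequences $0\to X_{t+1}\to F_t\to X_t\to0$ for $0\le t<j$, with $X_0=X$ and $X_j=Y$. For $i\ge1$ we have exact sequences
\[
T_{i+1}^n(F_t)\to T_{i+1}^n(X_t)\to T_i^n(X_{t+1})\to T_i^n(F_t).
\]
Since $F_t$ is a direct sum of copies of $S$, its Artin-Rees numbers are at most those of $S$. Applying the first paragraph at each of the two middle terms gives
\[
a_i(X_{t+1})\le a_{i+1}(X_t)+a_i(S),
\qquad
a_{i+1}(X_t)\le a_i(X_{t+1})+a_{i+1}(S).
\]
Take $i=j-t$ and sum over $t$. The sums telescope to
\[
a_1(Y)\le a_{j+1}(X)+\sum_{i=1}^{j}a_i(S),
\qquad
a_{j+1}(X)\le a_1(Y)+\sum_{i=2}^{j+1}a_i(S),
\]
and each of the two remaining sums is at most $b(S)$.
\end{proof}

\section{A uniform bound for syzygies}

Lemma~\ref{shift} already bounds $a_1$ on the $q$th syzygies over a quotient of $Q$, because $a_{q+1}=0$. To reach the $d$th syzygies, where $d$ is the dimension of the quotient, we use duality over a Gorenstein ring in the following form \cite[Theorems 3.3.7 and 3.3.10]{BH}.

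\begin{ipg}\label{duality}
Let $C$ be a Gorenstein local ring and write $(-)^*=\Hom_C(-,C)$. If $Y$ is a maximal Cohen-Macaulay $C$-module, then so is $Y^*$, the natural map $Y\to Y^{**}$ is an isomorphism, and $\Ext_C^i(Y,C)=0$ for all $i>0$.
\end{ipg}

\begin{lem}\label{cosyz}
Over a Gorenstein local ring $C$ of dimension $d$, a $d$th syzygy $Y$ is a $j$th syzygy for every $j\ge0$.
\end{lem}

\begin{proof}
We may assume that $Y\ne0$. By the depth lemma \cite[Proposition 1.2.9]{BH}, $Y$ is maximal Cohen-Macaulay. Let $G_\bullet$ be a free resolution of $Y^*$ over $C$. By \ref{duality}, applied to $Y$ and to $Y^*$, dualizing it gives an exact sequence
\[
0\to Y\to G_0^*\to G_1^*\to G_2^*\to\cdots,
\]
which can be truncated after any number of free modules.
\end{proof}

\begin{thm}\label{bound}
Let $R=Q/\fa$ have dimension $d$. Choose a $Q$-regular sequence $f_1,\dots,f_{q-d}$ in $\fa$, and put $C=Q/(f_1,\dots,f_{q-d})$. Then every $d$th syzygy $M$ over $R$ satisfies
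\[
a_1(M)\le b(R)+2b(C).
\]
\end{thm}

\begin{proof}
Such a sequence exists because $\fa$ has grade $q-d$ \cite[Corollary 2.1.4]{BH}. The ring $C$ maps onto $R$. It is a complete intersection of dimension $d$, and hence Gorenstein.

Let $M$ be a $d$th syzygy of $L$ over $R$. View $L$ as a $C$-module, and let $Y$ be a $d$th syzygy of $L$ over $C$. By Lemma~\ref{cosyz}, $Y$ is also a $q$th syzygy over $C$ of some module $X$. Lemma~\ref{shift}, applied to these three syzygy relations in turn, gives
\begin{align*}
a_1(M)&\le a_{d+1}(L)+b(R),\\
a_{d+1}(L)&\le a_1(Y)+b(C),\\
a_1(Y)&\le a_{q+1}(X)+b(C).
\end{align*}
Add these inequalities and recall that $a_{q+1}(X)=0$.
\end{proof}

\section{Proof of the Main Theorem}

The bound in Theorem~\ref{bound} involves only the two fixed $Q$-modules $R$ and $C$. Its dependence on the ideal is removed by Huneke's theorem \cite[Theorem 4.12]{Hu}, of which we state the local case.

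\begin{ipg}\label{huneke}
Let $S$ be a local ring and let $N\subseteq P$ be $S$-modules. There is an integer $k\ge0$, depending on the inclusion $N\subseteq P$, such that $J^{n+k}P\cap N\subseteq J^nN$ for all ideals $J$ of $S$ and all $n\ge0$.
\end{ipg}

\begin{proof}[Proof of Main Theorem~\ref{main}]
Completion preserves the dimension of $R$, exact sequences, and $d$th syzygies. If $h$ works for $\widehat R$, then by faithful flatness
\[
I^nB\cap A\subseteq I^{n-h}\widehat A\cap A=I^{n-h}A,
\]
so $h$ works for $R$. We may therefore assume that $R$ is complete. By Cohen's structure theorem, $R=Q/\fa$ for a regular local ring $Q$, say of dimension $q$. Fix $C$ as in Theorem~\ref{bound}.

Fix free resolutions of $R$ and $C$ over $Q$, and apply \ref{huneke} to the images of the first $q$ differentials of each. By Lemma~\ref{dictionary}(1), the $2q$ numbers $a_i(R)$ and $a_i(C)$, for $1\le i\le q$, are bounded independently of the ideal. So there is an integer $h$ with
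\[
b_J(R)+2b_J(C)\le h\qquad\text{for all ideals } J\subseteq Q.
\]

Let $I$ be an ideal of $R$, with preimage $J$ in $Q$, and let $0\to A\to B\to M\to0$ be an exact sequence of $R$-modules in which $M$ is a $d$th syzygy. Theorem~\ref{bound} for the ideal $J$ gives $a_1(M)\le h$. By Lemma~\ref{dictionary}(2), for all $n\ge h$,
\[
I^nB\cap A=J^nB\cap A\subseteq J^{n-h}A=I^{n-h}A.
\]

Finally, let $(F_\bullet,\partial_\bullet)$ be a free resolution of a $d$th syzygy, and let $i\ge0$. Then $\Coker\partial_{i+1}$ is a $(d+i)$th syzygy, and hence a $d$th syzygy. So the same $h$ works for $\im\partial_{i+1}\subseteq F_i$.
\end{proof}

As in \cite[Corollary 4.9]{AHS}, the answer to the question of Eisenbud and Huneke follows.

\begin{cor}\label{questionB}
Every module over a local ring $R$ is syzygetically Artin-Rees with respect to the family of all ideals of $R$.
\end{cor}

\begin{proof}
Every free resolution is the direct sum of the minimal one and a split exact complex, so it suffices to treat the minimal resolution $(F_\bullet,\partial_\bullet)$. The Main Theorem covers the inclusions $\im\partial_{i+1}\subseteq F_i$ with $i\ge\dim R$, and \ref{huneke} covers the finitely many others.
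\end{proof}

We close with two remarks on the role of Huneke's theorem.

\begin{rmk}
For a single ideal $I$, result \ref{huneke} is not needed. If $J$ is the preimage of $I\widehat R$ in $Q$, the proof above shows that $h=b_J(\widehat R)+2b_J(C)$ works for $I$ and all $d$th syzygies. Thus the uniformity in the modules, and with it the answer to Question B of \cite{EHu}, uses no Artin-Rees theorem beyond the classical lemma.
\end{rmk}

\begin{rmk}
For the family of all ideals, any proof must use or reprove a form of \ref{huneke}, because the Main Theorem implies it for every proper ideal $\fa\subseteq R$. To see this, consider the local ring $S=R[x]/(x^2,\fa x)$, which has dimension $d$. The kernel of $S\to R/\fa$ is $A=\fa\oplus xS$, and $xS\cong R/\fa$. So $R/\fa$ is a direct summand of its own first syzygy over $S$, and by iteration $R/\fa\oplus N$ is a $d$th syzygy over $S$ for some $N$. Apply the Main Theorem over $S$ to the ideal $IS$ and the sequence
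\[
0\to A\to S\oplus N\to R/\fa\oplus N\to0.
\]
This gives $I^nS\cap A\subseteq I^{n-h}A$. Setting $x=0$ yields $I^n\cap\fa\subseteq I^{n-h}\fa$ for all ideals $I$ of $R$ and all $n\ge h$.
\end{rmk}

\end{document}
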